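\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\sE}{\mathscr E}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The magnetic Laplacian on corner domains by averaging]
{Ground state energy of the magnetic Laplacian on corner domains: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lowest eigenvalue of the semiclassical magnetic Neumann Laplacian on a three-dimensional corner domain has leading term $h\sE$, where $\sE$ is the least ground state energy of the tangent operators. Bonnaillie-No\"el, Dauge and Popoff proved this with remainder $O(h^{11/10})$, and $O(h^{5/4})$ for polyhedral domains, by classifying the model problems and building quasimodes from generalized eigenfunctions. We give a short proof that uses no spectral information on the model problems. It rests on one averaging computation and one elementary lemma on hyperplane arrangements, and it yields the smaller remainders $O(h^{6/5})$ and $O(h^{4/3})$. The latter is optimal and holds for polyhedral domains in any dimension.
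\end{abstract}

\maketitle

\section{Introduction: the problem and the main result}

The lowest eigenvalue of the magnetic Neumann Laplacian governs the onset of superconductivity in a strong applied field. Its leading term is found by freezing the field at a point, replacing the domain by its tangent cone, and minimizing over the point. For three-dimensional corner domains, this principle was made quantitative by Bonnaillie-No\"el, Dauge and Popoff \cite{BDP}. The hard half of their theorem is the upper bound, because a tangent operator need not have a ground state from which to build a quasimode.

This difficulty can be avoided. Averaging over cut-off functions shows that every magnetic Laplacian has an almost minimizing function supported in a small ball. Both bounds then amount to moving a ball, from the domain to a tangent cone or back. The same averaging, performed over the values of the potential instead of over positions, controls the cost of linearizing the potential.

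\subsection{The operator and its ground state energy}
Let $O\subset\R^n$ be open, let $A$ be a continuous real vector field on $O$, and let $h>0$. A \emph{test function} is a nonzero $u\in L^2(O)\cap H^1_{\rm loc}(O)$. Set
\[
 Q_h[A,O](u)=\frac{\|(-ih\nabla+A)u\|^2_{L^2(O)}}{\|u\|^2_{L^2(O)}},
 \qquad
 \lambda_h(A,O)=\inf_u Q_h[A,O](u).
\]
This is the bottom of the spectrum of $(-ih\nabla+A)^2$ with Neumann conditions. On a corner domain it is the lowest eigenvalue.

\subsection{Local energies}
A corner domain $\Omega$ has a tangent cone $\Pi_x$ at each $x\in\overline\Omega$, and is called polyhedral when all these cones are. The definitions are recalled in Section~\ref{ss:def}. We identify a matrix $M$ with the linear potential $\xi\mapsto M\xi$. For $A\in C^2(\overline\Omega)$, the \emph{local energy} and the \emph{lowest local energy} are
\[
 e(x)=\lambda_1(\nabla A(x),\Pi_x),\qquad
 \sE=\sE(A,\Omega)=\inf_{x\in\overline\Omega}e(x).
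\]
They depend on $A$ only through the magnetic field $B=\operatorname{curl}A$. By dilation,
\begin{equation}\label{eq:scal}
 \lambda_h(\nabla A(x),\Pi_x)=h\,e(x).
\end{equation}

\subsection{Asymptotics with remainder}

\begin{theorem}\label{th:main}
Let $\Omega$ be a corner domain in $\R^3$ and $\kappa=6/5$, or a polyhedral domain in $\R^n$ and $\kappa=4/3$. There are $C_\Omega,h_0>0$, depending only on $\Omega$, such that for all $A\in C^2(\overline\Omega)$ and $0<h\le h_0$,
\begin{equation}\label{eq:main}
 \big|\lambda_h(A,\Omega)-h\,\sE(A,\Omega)\big|
 \le C_\Omega\big(1+\|A\|_{W^{2,\infty}(\Omega)}\big)^{2-\kappa}\,h^{\kappa}.
\end{equation}
\end{theorem}

The main result of \cite{BDP} (Theorems 5.1 and 9.1(a),(b) there) is this estimate with the exponents $11/10$ and $5/4$ and the factor $1+\|A\|^2_{W^{2,\infty}}$. It is therefore contained in Theorem~\ref{th:main}. So are the upper bounds with exponents $9/8$ and $4/3$ proved in \cite[Theorem 11.1]{BDP} for $C^3$ potentials.

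\subsection{Contents}
Section~\ref{s:art} reviews earlier work. Section~\ref{s:geo} contains the geometry and Section~\ref{s:op} the averaging argument. The lower and upper bounds are proved in Sections~\ref{s:low} and~\ref{s:up}. Section~\ref{s:conc}, which is not needed for Theorem~\ref{th:main}, recovers the semicontinuity of $e$ and the three special cases in \cite[Theorem 9.1(c)--(e)]{BDP}. No proof below relies on a result from the references.

\subsection{Notation}\label{ss:not}
The open ball is $\cB(x,r)$. For $U\subset\R^n$ open, $\lambda_h(A,O;U)$ is the infimum of $Q_h[A,O]$ over the test functions that vanish outside a compact subset of $U$. These functions need not vanish on $\partial O$. This number involves $O$ and $A$ only inside $U$, decreases as $U$ grows, and is at least $\lambda_h(A,O)$. By a gauge transform, it is unchanged when a constant is added to $A$. For linear $A$, it is therefore unchanged when $O$ and $U$ are translated together.

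For $N\ge1$ we have $\lambda_h(A,\Omega)=N^2\lambda_{h/N}(A/N,\Omega)$ and $\sE(A,\Omega)=N\sE(A/N,\Omega)$. Hence \eqref{eq:main} follows from the estimate $|\lambda_h(A,\Omega)-h\sE|\le Ch^\kappa$ under the normalization
\begin{equation}\label{eq:norm}
 |\nabla A|\le1,\qquad|\nabla^2A|\le1\qquad\text{on }\Omega,
\end{equation}
which we adopt for the potential on $\Omega$ until the end of Section~\ref{s:up}. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\Omega$.

\section{State of the art}\label{s:art}

\subsection{Regular domains}
Without boundary, Helffer and Mohamed \cite{HMoh} obtained the remainders $h^{5/4}$ from below and $h^{4/3}$ from above. For smooth domains in $\R^3$, the leading term is due to Lu and Pan \cite{LP}, and the remainder $h^{5/4}$ for a variable field is in \cite[Theorem 9.1.1]{FH}. For a constant field, the two-term asymptotics of Helffer and Morame \cite[Theorem 1.2]{HMor} has a second term of order $h^{4/3}$. The exponent $4/3$ in \eqref{eq:main} thus cannot be increased.

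\subsection{Singular domains}
Polygons were treated by Bonnaillie \cite{Bo} and cuboids by Pan \cite{Pan}. The only proof we know for general corner domains is that of \cite{BDP}; see also the survey \cite{Po2}. Its lower bound uses two-scale partitions of unity adapted to a recursively built atlas. Its upper bound uses singular chains, the spectral theory of half-spaces, wedges \cite{Po1} and cones, the existence of a minimizer of $e$, a dichotomy producing generalized eigenfunctions, and several families of quasimodes. None of these is needed here.

We do keep two ideas of \cite{BDP}: using two scales near a conical point, and sliding a test function away from a singular point. Our relative errors $h^{1/3}$ and $h^{1/5}$ match those found by Bruneau and Popoff \cite{BP} for the Robin Laplacian with parameter $h^{-1/2}$.

\subsection{Averaging and magnetic perturbations}
Lemma~\ref{l:av}(a) is the standard continuous IMS localization, in the form of Lieb's averaging over translations \cite{Lieb}. The trial states of Lemma~\ref{l:av}(b) come from current-density functional theory, where one builds mixed states with prescribed density and current. See Tellgren, Kvaal and Helgaker \cite{TKH}, and especially Csirik, Laestadius and Tellgren \cite{CLT}, who adapt a method of Lewin, Lieb and Seiringer \cite{LLS} and obtain an energy cost linear in the gradient of the velocity field. Related Lipschitz bounds for spectral edges in $\R^n$ are proved by Cornean and Purice \cite{CP}, who also describe earlier work of Bellissard and Nenciu. Our contribution is to combine these devices with Lemma~\ref{l:poly} so that they replace the study of the model operators.

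\section{Corner domains and their charts}\label{s:geo}

\subsection{Tangent cones}\label{ss:def}
A \emph{cone} is a nonempty open subset of $\R^n$ invariant under positive dilations. A cone $\Pi_x$ is \emph{tangent} to $O$ at $x\in\overline O$ if there is a smooth diffeomorphism $\Phi_x$, defined on a neighborhood $W$ of $0$, with
\[
 \Phi_x(0)=x,\qquad\rd\Phi_x(0)=I,\qquad\Phi_x(\Pi_x\cap W)=O\cap\Phi_x(W).
\]
This cone is unique, since $\xi\in\Pi_x$ exactly when $x+t\xi'\in O$ for all small $t>0$ and all $\xi'$ near $\xi$.

A cone $P$ is \emph{polyhedral} if there are finitely many linear forms $\ell_i$ such that membership of $z$ in $P$ depends only on the signs ($-$, $0$ or $+$) of the $\ell_i(z)$. In \cite{BDP} the requirement is $\partial P\subset\bigcup_i\ker\ell_i$. This is equivalent for the cones considered there, which have no cracks, that is, are the interiors of their closures. Indeed, each chamber of the arrangement then lies in $P$ or is disjoint from it, and $z\in P$ exactly when all chambers adjacent to $z$ lie in $P$.

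A \emph{polyhedral domain} is a bounded domain with a polyhedral tangent cone at each point of its closure. A \emph{corner domain} in $\R^3$ is a bounded domain with, at each point of its closure, a tangent cone that is either $\R^3$ or the cone over a curvilinear polygon of $\mathbb S^2$ with angles in $(0,2\pi)$. In polar coordinates, such a cone is locally diffeomorphic, away from $0$, to $\R^3$, a half-space or a wedge. Together with \eqref{eq:Pz} below, this shows that both classes have the following property, the only one we use:
\begin{itemize}
\item[(H)] $\Omega$ is bounded, it has a tangent cone $\Pi_x$ at each $x\in\overline\Omega$, and $\Pi_x$ has a polyhedral tangent cone at each point of $\overline{\Pi}_x\setminus\{0\}$.
\end{itemize}
Let $V$ be the set of \emph{conical points}, the $x\in\overline\Omega$ for which $\Pi_x$ is not polyhedral.

\subsection{Balls in polyhedral cones}
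Let $P$ be polyhedral, with forms $\ell_i$ of norm one. Let $\sigma(z)$ be the vector of signs of the $\ell_i(z)$, and put
\[
 d(z)=\min\{|\ell_i(z)|:\ \ell_i(z)\ne0\},\qquad\min\emptyset=+\infty.
\]
As is usual for hyperplane arrangements, $\sigma\circ\tau$ denotes the sign vector obtained by replacing the zero entries of $\sigma$ with the corresponding entries of $\tau$. This product is associative, and
\begin{equation}\label{eq:sign}
 \sigma(z+\xi)=\sigma(z)\circ\sigma(\xi)\qquad\text{for }|\xi|<d(z).
\end{equation}
With $P_z=\{\xi:\ \sigma(z)\circ\sigma(\xi)\in\sigma(P)\}$, we get
\begin{equation}\label{eq:Pz}
 P\cap\cB(z,d(z))=(z+P_z)\cap\cB(z,d(z)).
\end{equation}
So the tangent cone to $P$ at $z\in\overline P$ is the polyhedral cone $P_z$. We say that $z$ \emph{sees} a set $S\subset P$ if the segment $(z,p]$ lies in $P$ for every $p\in S$.

The next lemma matches each ball of $P$ with a ball of a nearby tangent cone, and conversely.

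\begin{lemma}\label{l:poly}
There is $K=K(P)$ such that, for all $y\in\overline P$ and $r>0$:
\begin{itemize}
\item[(a)] There are $z\in\overline P$ and $R\le\min(Kr,d(z))$ with $\cB(y,r)\subset\cB(z,R)$.
\item[(b)] For each $w\in\R^n$, some translation maps $\cB(w,r)$ onto a ball $U\subset\cB(y,Kr)$ and $P_y\cap\cB(w,r)$ onto $P\cap U$, in such a way that $y$ sees $P\cap U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start from $(z,R)=(y,r)$. If $d(z)<R$, pick $i$ with $0<|\ell_i(z)|<R$. Let $F$ be the intersection of the hyperplanes $\ker\ell_j$ that contain $z$, or $\R^n$ if there is none. Since $\ell_i|_F\ne0$, there is $z'\in F\cap\ker\ell_i$ with $|z'-z|\le K_0R$. Here $K_0$ depends only on $P$, as there are finitely many pairs $(F,i)$. Replace $(z,R)$ by $(z',(1+K_0)R)$. The new ball contains the old one and $\dim F$ drops, so $R\le d(z)$ after at most $n$ steps. So far $y$ could be any point of $\R^n$. If $y\in\overline P$, the final ball meets $P$, and $z\in\overline P$ by \eqref{eq:Pz}.

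(b) Enlarging $\cB(w,r)$ as in (a), we may assume $r\le d(w)$. For each $\tau\in\sigma(\R^n)$, fix a point $p_\tau$ with $\sigma(p_\tau)=\tau$ and $d(p_\tau)\ge1$. There are finitely many such points. Take $\tau=\sigma(y)\circ\sigma(w)$, which is the sign vector of $y+\varepsilon w$ for small $\varepsilon>0$, and let $U=\cB(y+rp_\tau,r)$. For $|\xi|<r$ and $\eta=rp_\tau+\xi$, formula \eqref{eq:sign} gives
\[
 \sigma(\eta)=\tau\circ\sigma(\xi)=\sigma(y)\circ\sigma(w+\xi).
\]
In particular $\ell_i(\eta)$ has the sign of $\ell_i(y)$ whenever $\ell_i(y)\neq0$, so $\sigma(y+s\eta)=\sigma(\eta)$ for all $s>0$. Hence $y+s\eta\in P$ if and only if $w+\xi\in P_y$. Taking $s=1$, and then $0<s\le1$, gives both assertions.
\end{proof}

\subsection{Uniform charts}

\begin{definition}
Fix $L\ge1$. A \emph{chart of size $\rho$} for $O$ at $x$ is a triple $(P,y,\Phi)$, where $P$ is a cone (the \emph{model}), $y\in\overline P$, and $\Phi$ is a diffeomorphism defined on $W=\cB(y,\rho/L)$, such that $\Phi$ and $\Phi^{-1}$ are $L$-Lipschitz and
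\[
 \Phi(y)=x,\qquad\Phi(P\cap W)=O\cap\Phi(W),\qquad|\rd^2\Phi|\le L/\rho.
\]
\end{definition}

For such a chart and $t\le\rho/L$,
\begin{equation}\label{eq:balls}
 \cB(x,t/L)\subset\Phi(\cB(y,t))\subset\cB(x,Lt).
\end{equation}
If $P$ has a tangent cone $P_z$ at $z\in W$, then $O$ has the tangent cone $\rd\Phi(z)P_z$ at $\Phi(z)$.

\begin{lemma}\label{l:charts}
The set $V$ is finite. There are $L\geq 1$ and a finite family $\cP$ of polyhedral cones such that:
\begin{itemize}
\item[(a)] For $v\in V$, $(\Pi_v,0,\Phi_v)$ is a chart of size $1$ for $\Omega$ at $v$.
\item[(b)] For $v\in V$, the cone $\Pi_v$ has at each $x\in\overline\Pi_v\setminus\{0\}$ a chart of size $|x|$ with model in $\cP$.
\item[(c)] $\Omega$ has at each $x\in\overline\Omega\setminus V$ a chart of size $\min(1,\dist(x,V))$ with model in $\cP$. This size is $1$ if $V=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
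By (H), every point of $\overline\Omega$ has a punctured neighborhood without conical points. So $V$ is finite, and (a) holds for large $L$.

If an open set $O$ has a polyhedral tangent cone at $x$, restrictions of $\Phi_x$ give charts of size $1$, with a common $L$ and a common model, at all points of $\overline O$ near $x$. One $L$ and finitely many models therefore suffice for any compact set of such points. Apply this to $\overline\Pi_v\cap\mathbb S^{n-1}$, and dilate each chart to $(P,\rho y,\rho\Phi(\cdot/\rho))$. This gives (b). Composing these charts with $\Phi_v$ and increasing $L$ gives (c) near $v$, because $|\Phi_v(x)-v|$ is comparable to $|x|$. The rest of $\overline\Omega$ is a compact set without conical points.
\end{proof}

We fix these $L$ and $\cP$ from now on.

\section{Comparison with the tangent operators}\label{s:op}

\subsection{Averaging}

\begin{lemma}\label{l:av}
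Let $O,U\subset\R^n$ be open, with $O\neq\emptyset$, and let $A$ be continuous on $O$. The following hold with $C$ depending only on $n$.
\begin{itemize}
\item[(a)] For every test function $u$ and $r>0$, there is $x\in O\cap\supp u$ with $\lambda_h(A,O;\cB(x,r))\le Q_h[A,O](u)+Ch^2/r^2$. In particular, for some $x\in O$,
\begin{equation}\label{eq:loc}
 \lambda_h(A,O;\cB(x,r))\le\lambda_h(A,O)+Ch^2/r^2.
\end{equation}
\item[(b)] For every real $C^1$ vector field $a$ on $O\cap U$,
\[
 \lambda_h(A+a,O;U)\le\lambda_h(A,O;U)+Ch\sup_{O\cap U}|\nabla a|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a real even $g\in C_c^\infty(\cB(0,\frac12))$ with $\int g^2=1$. Given $s>0$ and a $C^1$ map $F$ with values in $\R^n$, put
\[
 \chi_p(x)=s^{-n/2}\,g\Big(\frac{F(x)-p}{s}\Big),\qquad p\in\R^n.
\]
At every point $x$,
\begin{gather}
 \int\chi_p^2\,\rd p=1,\qquad
 \int\chi_p\nabla\chi_p\,\rd p=0,\qquad
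 \int(F-p)\chi_p^2\,\rd p=0,\label{eq:m1}\\
 \int|F-p|^2\chi_p^2\,\rd p\le s^2,\qquad
 \int|\nabla\chi_p|^2\,\rd p\le C\,\frac{|\nabla F|^2}{s^2}.\label{eq:m2}
\end{gather}
Write $D=-ih\nabla+A$. We may assume $Du\in L^2$.

(a) Take $F(x)=x$, $s=r$ and $u_p=\chi_pu$. Then $Du_p=\chi_pDu-ihu\nabla\chi_p$, and so
\[
 \int\|u_p\|^2\,\rd p=\|u\|^2,\qquad
 \int\|Du_p\|^2\,\rd p\le\|Du\|^2+C\frac{h^2}{r^2}\|u\|^2.
\]
Some nonzero $u_p$ therefore has quotient at most $Q_h[A,O](u)+Ch^2/r^2$. Its support has diameter less than $r$, so any $x\in O\cap\supp u_p$ will do. For \eqref{eq:loc}, choose $u$ with quotient at most $\lambda_h(A,O)+h^2/r^2$.

(b) Let $m>\sup|\nabla a|$, and let $u$ vanish outside a compact subset of $U$. Take $F=a$ and $u_p=\mathrm e^{-ip\cdot x/h}\chi_pu$, which vanishes wherever $u$ does. Then
\[
 (D+a)u_p=\mathrm e^{-ip\cdot x/h}\big(\chi_pDu+(a-p)\chi_pu-ihu\nabla\chi_p\big).
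\]
Take the squared modulus and integrate in $p$. The two cross terms containing $Du$ vanish by \eqref{eq:m1}. The third cross term is the real part of a purely imaginary number. By \eqref{eq:m2},
\[
 \int\|(D+a)u_p\|^2\,\rd p\le\|Du\|^2+\Big(s^2+C\frac{h^2m^2}{s^2}\Big)\|u\|^2.
\]
Choose $s^2=hm$ and select $p$ as in (a).
\end{proof}

On a cone, the energy for $A=0$ vanishes by dilation. Part (b) with $U=\R^n$ thus shows that every local energy satisfies
\begin{equation}\label{eq:bdd}
 0\le e(x)\le C\,|\nabla A(x)|.
\end{equation}

\subsection{Linearization}
On a ball of radius $r$, linearizing the potential now costs $hr$, instead of the $h^{1/2}r^2$ given by the Cauchy--Schwarz inequality. This is the same as the cost of flattening the metric, so the two errors merge into one.

\begin{lemma}\label{l:lin}
Let $(P,y,\Phi)$ be a chart of size $\rho$ for $O$, and let $A\in C^2(\overline O)$ satisfy $|\nabla A|\le1$ and $|\nabla^2A|\le1/\rho$. Let $z\in\overline P$, and let $U$ be an open set such that $U\subset\cB(z,t)\subset W$ and $z$ sees $P\cap U$. Put $J=\rd\Phi(z)$, $M=\nabla A(\Phi(z))$ and
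\[
 \alpha=\lambda_h(A,O;\Phi(U)),\qquad\beta=\lambda_h(M,JP;JU).
\]
Then, for all $h>0$,
\[
 \alpha+h\le(1+Ct/\rho)(\beta+h)\qquad\text{and}\qquad
 \beta+h\le(1+Ct/\rho)(\alpha+h).
\]
\end{lemma}

\begin{proof}
We may assume $A(\Phi(z))=0$. Put $P'=J(P-z)$ and $U'=J(U-z)$, so that $\beta=\lambda_h(M,P';U')$. Let
\[
 \Psi(\xi)=\Phi(z+J^{-1}\xi),\qquad\widetilde A=(\rd\Psi)^{\top}(A\circ\Psi).
\]
On $U'$ we have $|\rd^2\Psi|\le C/\rho$ and $|(\rd\Psi)^{\pm1}-I|\le Ct/\rho$, where $t/\rho\le1$. Moreover
\begin{equation}\label{eq:cv}
 (-ih\nabla+\widetilde A)(u\circ\Psi)=(\rd\Psi)^{\top}\big[(-ih\nabla+A)u\big]\circ\Psi.
\end{equation}
By a change of variables, each of $\alpha$ and $\lambda_h(\widetilde A,P';U')$ is at most $1+Ct/\rho$ times the other.

For $\xi\in P'\cap U'$, the path $\Psi((0,\xi])$ lies in $O$ and has length at most $Ct$. Hence $|A\circ\Psi|\le Ct$ and $|(\nabla A)\circ\Psi-M|\le Ct/\rho$ on $P'\cap U'$. Since
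\[
 \nabla\widetilde A=(\rd\Psi)^{\top}\big((\nabla A)\circ\Psi\big)\,\rd\Psi
 +\sum_k(A_k\circ\Psi)\,\rd^2\Psi_k,
\]
we obtain $|\nabla\widetilde A-M|\le Ct/\rho$ there. Lemma~\ref{l:av}(b), applied in both directions, shows that $\lambda_h(\widetilde A,P';U')$ and $\beta$ differ by at most $Cht/\rho$.
\end{proof}

For $v\in V$, write $M_v=\nabla A(v)$. The local estimates below concern two situations:
\begin{itemize}
\item[(I)] $O=\Omega$ with the given potential, $x\in\overline\Omega\setminus V$, and $\rho=\min(1,\dist(x,V))$.
\item[(II)] $O=\Pi_v$ with the potential $M_v$, $x\in\overline\Pi_v\setminus\{0\}$, and $\rho=|x|$.
\end{itemize}
In both, Lemma~\ref{l:charts} gives a chart $(P,y,\Phi)$ of size $\rho$ at $x$ with $P\in\cP$, and the potential satisfies the hypotheses of Lemma~\ref{l:lin}. In Propositions~\ref{p:low} and~\ref{p:up}, $A$ and $e$ are the potential and the local energy of the situation at hand. Elsewhere the local energy in (II) is written $e_v$. Since $\Pi_v$ is a cone and $M_v$ is constant, $e_v(sx)=e_v(x)$ for $s>0$.

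\section{Lower bounds}\label{s:low}

\subsection{Away from conical points}

\begin{proposition}\label{p:low}
In situations \textup{(I)} and \textup{(II)}, let $h>0$ and $0<r\le c\rho$. There is $x'\in\overline O$ with $|x'-x|\le\rho/2$ and
\[
 \lambda_h(A,O;\cB(x,r))\ge h\,e(x')-Chr/\rho.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:poly}(a), $\cB(y,Lr)$ lies in a ball $U=\cB(z,R)$ with $z\in\overline P$ and $R\le\min(Cr,d(z))$. Put $x'=\Phi(z)$. For $c$ small we have $U\subset W$ and $|x'-x|\le\rho/2$, and $\cB(x,r)\subset\Phi(U)$ by \eqref{eq:balls}. By \eqref{eq:Pz}, $z$ sees $P\cap U$, and in Lemma~\ref{l:lin}
\[
 \beta=\lambda_h(M,JP_z;J\cB(0,R))\ge h\,e(x'),
\]
because $JP_z$ is the tangent cone at $x'$. That lemma and \eqref{eq:bdd} give the claim.
\end{proof}

\subsection{Near conical points}
Let $v\in V$. Lemma~\ref{l:lin}, applied to the chart $(\Pi_v,0,\Phi_v)$ with $z=0$ and $U=\cB(0,Lt)$, gives in the same way
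\begin{equation}\label{eq:vertex}
 \lambda_h(A,\Omega;\cB(v,t))\ge h\,e(v)-Cht\qquad(h>0,\ 0<t\le c).
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{th:main}}
If $V=\emptyset$, take $r=h^{1/3}$. Then \eqref{eq:loc} and Proposition~\ref{p:low} with $\rho=1$ give
\[
 \lambda_h(A,\Omega)\ge h\sE-C(hr+h^2/r^2)=h\sE-2Ch^{4/3}.
\]
In general, take
\begin{equation}\label{eq:scales}
 \delta=h^{1/5},\quad r=\delta^2,\qquad\text{so that}\qquad
 h\delta=\frac{hr}{\delta}=\frac{h^2}{r^2}=h^{6/5}.
\end{equation}
For small $h$ we have $r\le c\delta$. Let $\cB(x,r)$ be the ball given by \eqref{eq:loc}. If $\dist(x,V)\ge\delta$, apply Proposition~\ref{p:low}, where $\rho\ge\delta$. Otherwise $\cB(x,r)\subset\cB(v,2\delta)$ for some $v\in V$, and we apply \eqref{eq:vertex}. In both cases $\lambda_h(A,\Omega)\ge h\sE-Ch^{6/5}$. \qed

\section{Upper bounds}\label{s:up}

We prove $\lambda_h(A,\Omega)\le h\,e(x)+Ch^\kappa$ uniformly in $x\in\overline\Omega$, so no minimizer of $e$ is required.

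\subsection{Away from conical points}

\begin{proposition}\label{p:up}
In situations \textup{(I)} and \textup{(II)}, let $h>0$ and $0<r\le c\rho$. Then
\[
 \lambda_h(A,O;\cB(x,Cr))\le h\,e(x)+C\big(hr/\rho+h^2/r^2\big).
\]
\end{proposition}

\begin{proof}
Let $J=\rd\Phi(y)$ and $M=\nabla A(x)$. The tangent cone at $x$ is $JP_y$. Apply \eqref{eq:loc} on this cone, and call $Jw$ the center of the resulting ball. Since $\cB(Jw,r)\subset J\cB(w,Lr)$, we get from \eqref{eq:scal}
\[
 \lambda_h(M,JP_y;J\cB(w,Lr))\le h\,e(x)+Ch^2/r^2.
\]
Lemma~\ref{l:poly}(b) translates $\cB(w,Lr)$ to a ball $U\subset\cB(y,Cr)$ such that $y$ sees $P\cap U$ and the left-hand side equals $\lambda_h(M,JP;JU)$. Conclude by Lemma~\ref{l:lin} with $z=y$, together with \eqref{eq:balls} and \eqref{eq:bdd}.
\end{proof}

\subsection{Near conical points}

\begin{corollary}\label{c:sci}
If $v\in V$, $x\in\overline\Omega$ and $|x-v|\le c$, then $e(v)\le e(x)+C|x-v|$.
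\end{corollary}

\begin{proof}
We may assume $x\ne v$, hence $x\notin V$. Let $t=2|x-v|$ and $r=h^{1/3}$. For small $h$, the ball in Proposition~\ref{p:up} lies in $\cB(v,t)$. Comparing with \eqref{eq:vertex} gives $e(v)-Ct\le e(x)+o(1)$ as $h\to0$.
\end{proof}

\begin{lemma}\label{l:cone}
For $v\in V$ and $h\le h_0$, we have $\lambda_h(A,\Omega)\le h\,e(v)+Ch^{6/5}$.
\end{lemma}

\begin{proof}
Use the scales \eqref{eq:scales}. By Lemma~\ref{l:lin} for the chart $(\Pi_v,0,\Phi_v)$, it suffices to prove
\begin{equation}\label{eq:goal}
 \lambda_h(M_v,\Pi_v;\cB(0,2\delta))\le h\,e(v)+Ch^{6/5}.
\end{equation}
By \eqref{eq:loc}, this inequality holds with some ball $\cB(x,r)$, $x\in\Pi_v$, in place of $\cB(0,2\delta)$. If $|x|\le\delta$, we are done. Otherwise Proposition~\ref{p:low}, in situation (II), gives a point $x'\ne0$ of $\overline\Pi_v$ with
\[
 h\,e_v(x')\le h\,e(v)+Ch^{6/5}.
\]
Since $e_v$ is constant on rays, we may assume $|x'|=\delta$. Proposition~\ref{p:up} at $x'$ now gives \eqref{eq:goal}, because $\cB(x',Cr)\subset\cB(0,2\delta)$ for small $h$.
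\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{th:main}}
Let $x\in\overline\Omega$. If $V=\emptyset$, Proposition~\ref{p:up} with $r=h^{1/3}$ gives $\lambda_h(A,\Omega)\le h\,e(x)+Ch^{4/3}$. In general, use the scales \eqref{eq:scales}. The bound $\lambda_h(A,\Omega)\le h\,e(x)+Ch^{6/5}$ follows from Proposition~\ref{p:up} if $\dist(x,V)\ge\delta$, and from Lemma~\ref{l:cone} and Corollary~\ref{c:sci} otherwise. Taking the infimum over $x$ completes the proof of Theorem~\ref{th:main}. \qed

\section{Conclusion: complements and extensions}\label{s:conc}

\subsection{Semicontinuity of the local energy}
The arguments above remain valid if any one point of $\overline\Omega$ is added to $V$, with constants that then depend on this point. Corollary~\ref{c:sci} therefore shows that $e$ is lower semicontinuous on $\overline\Omega$. In particular $\sE$ is a minimum.

\subsection{Three special configurations}
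The following statements correspond to \cite[Theorem 9.1(c)--(e)]{BDP}. Here the threshold for $h$ may depend on $A$.

\begin{proposition}
Let $\Omega$ and $A$ be as in Theorem~\ref{th:main}, and let $h$ be small.
\begin{itemize}
\item[(a)] If $B$ vanishes at some $v\in\overline\Omega$, then $\sE=0$ and $\lambda_h(A,\Omega)\le C_\Omega(1+\|A\|_{W^{2,\infty}}^2)h^{4/3}$.
\item[(b)] If a point $v\in\overline\Omega$ satisfies $\sE=e(v)<\inf_{\overline\Pi_v\setminus\{0\}}e_v$, then $\lambda_h(A,\Omega)\le h\sE+C_{\Omega,A}\,h^{3/2}\le h\sE+h^{3/2}|\log h|$.
\item[(c)] If $\Omega$ is a straight polyhedron and $A$ is linear, then $\lambda_h(A,\Omega)\le h\sE+C_\Omega h^2$.
\end{itemize}
\end{proposition}

The hypothesis of (b) follows from the condition $\sE=e(v)<\sE^*$ at a corner in \cite{BDP}, since $\sE^*$ is an infimum over a family containing the tangent cones to $\Pi_v$ at nonzero points. On a simply connected domain, (c) covers every constant field, by a gauge transform.

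\begin{proof}
(a) The affine part of $A$ at $v$ is a gradient. So $e(v)=0$, and we may assume $A(v)=0$ and $\nabla A(v)=0$. By Lemma~\ref{l:charts}, the tangent cones of $\Omega$ are images of finitely many cones by matrices $J$ with $|J^{\pm1}|\le L$. Hence $\Pi_v$ contains a ball $\cB(w,2c)$ with $|w|\le1$, where $c$ depends only on $\Omega$. For small $r$, $\Omega$ contains $v+s\cB(w,c)$ for all $0<s\le r$. By Taylor's formula, a rescaled bump function on $v+r\cB(w,c)$ has quotient at most $C(h^2/r^2+\|\nabla^2A\|_\infty^2r^4)$. Take $r=h^{1/3}$.

(b) We use Agmon's classical weight argument on a minimizing sequence. Assume \eqref{eq:norm}, add $v$ to $V$, and let the constants depend on $A$. On $\Pi_v$, put $D=-i\nabla+M_v\xi$ and $b(u)=\|Du\|^2-\sE\|u\|^2\ge0$. Apply Lemma~\ref{l:av}(a) and Proposition~\ref{p:low} with $h=1$, taking first $r$ and then $R_0$ large. This gives $\gamma>0$ such that $b(u)\ge\gamma\|u\|^2$ whenever $u=0$ on $\cB(0,R_0)$.

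Choose $u_j$ with $\|u_j\|=1$ and $b(u_j)\to0$. For a bounded real Lipschitz function $f$, the Cauchy--Schwarz inequality for $b$ gives
\begin{equation}\label{eq:agmon}
 b(fu_j)=\operatorname{Re}b(u_j,f^2u_j)+\|u_j\nabla f\|^2=\|u_j\nabla f\|^2+o(1).
\end{equation}
For large $R$, take $f=\min((|\xi|-R_0)_+,R)^2$. Since $|\nabla f|^2\le4f$, for large $j$ we have
\[
 \gamma\|fu_j\|^2\le b(fu_j)\le4\|fu_j\|+1.
\]
Thus $\|fu_j\|$, $\|D(fu_j)\|$ and $\|fDu_j\|$ are bounded independently of $R$. Let $\psi=\chi(\cdot/R)u_j$, where $\chi\in C_c^\infty(\cB(0,1))$ is real and equals $1$ on $\cB(0,\frac12)$. Using \eqref{eq:agmon} for $\chi(\cdot/R)$, we get for large $j$
\[
 b(\psi)\le CR^{-2},\qquad\|\psi\|\ge\tfrac12,\qquad
 \|(1+|\xi|^2)\psi\|+\|(1+|\xi|^2)D\psi\|\le C.
\]
Now take $R=h^{-1/4}$, assume $A(v)=0$, and transport $\psi(\cdot/\sqrt h)$ to $\Omega$ by $\Phi_v$. As in the proof of Lemma~\ref{l:lin}, $|\rd\Phi_v(\xi)-I|\le C|\xi|$ and $|\widetilde A(\xi)-M_v\xi|\le C|\xi|^2$. By \eqref{eq:cv},
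\[
 \frac{\lambda_h(A,\Omega)}{h}\le
 \frac{\int(1+C\sqrt h\,|\xi|)\big(|D\psi|+C\sqrt h\,|\xi|^2|\psi|\big)^2}
      {\int(1-C\sqrt h\,|\xi|)\,|\psi|^2}
 \le\sE+C\sqrt h.
\]

(c) All charts can be taken to be translations, so $\alpha=\beta$ in Lemma~\ref{l:lin}. The term $hr/\rho$ disappears from Proposition~\ref{p:up}, and we take $r=c$.
\end{proof}

\subsection{Higher dimensions}
Only (H) was used. The remainder $h^{6/5}$ therefore holds in any dimension for domains satisfying (H). Corner domains of dimension $n\ge4$ whose non-polyhedral points are not isolated are not treated here. We do not know whether the exponent $6/5$ is optimal.

\end{document}
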